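\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}

\title[Weak conical K\"ahler-Einstein metrics]{Weak Conical K\"ahler-Einstein Metrics from a Gradient Estimate for the Defining Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that \emph{weak conical K\"ahler-Einstein} metrics exist along a smooth hypersurface, for every angle between $0$ and $2\pi$, provided that the twisted K-energy is proper when the Ricci curvature is positive. The comparison with the model cone is reduced to a gradient bound for one holomorphic function, the local equation of the hypersurface. In the Bochner formula for this function, the singular part of the Ricci curvature cancels against the conical weight, and the maximum principle gives the bound. The estimate needs no curvature computation for a conical reference metric, no conical Schauder theory and no Moser iteration.
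\end{abstract}

\maketitle

\section{Introduction}

Constant curvature metrics with cone points on Riemann surfaces were constructed by McOwen \cite{McOwen} and Troyanov \cite{Troyanov}. In higher dimensions, K\"ahler-Einstein metrics with a cone angle along a divisor extend the metrics of Aubin \cite{Aubin} and Yau \cite{Yau}, and they are a basic tool in the work of Chen, Donaldson and Sun \cite{CDS} on Fano manifolds. The Monge-Amp\`ere equation prescribes only the volume form of such a metric. The main difficulty is to show that the metric itself is conical.

Let $(X,\omega_0)$ be a compact connected K\"ahler manifold of dimension $n$, let $D$ be a smooth hypersurface with line bundle $L_D$, and let $\beta\in(0,1)$. A \emph{weak conical K\"ahler-Einstein} metric of angle $2\pi\beta$ along $D$ is a smooth K\"ahler-Einstein metric on $X\setminus D$ which, near every point of $D$ and in coordinates with $D=\{z_1=0\}$, lies between two positive multiples of
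\[
\omega_\beta=\sqrt{-1}\Big\{|z_1|^{2\beta-2}dz_1\wedge d\bar z_1+\sum_{j=2}^n dz_j\wedge d\bar z_j\Big\}.
\]
We absorb the factor $2\pi$ into Chern classes and write $\chi=2\pi[D]$. Our purpose is a simple proof of the following theorem.

\begin{thm}\label{main}
Suppose that $c_1(X)=\mu[\omega_0]+(1-\beta)c_1(L_D)$ and that one of the following holds:
\begin{enumerate}
\item[1.] $\mu<0$;
\item[2.] $\mu=0$;
\item[3.] $\mu>0$ and the twisted K-energy is proper.
\end{enumerate}
Then $[\omega_0]$ contains a weak conical K\"ahler-Einstein metric $\omega$ of angle $2\pi\beta$ along $D$. It has a bounded potential and satisfies $\Ric(\omega)=\mu\omega+(1-\beta)\chi$ as currents.
\end{thm}

This is the main theorem of Yao \cite{Yao}, who also assumes $c_1(L_D)\ge0$ in the third case. That this assumption can be dropped is known from \cite{JMR}, or from \cite{Berman} together with \cite{GP}.

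Small angles were treated by Brendle \cite{Brendle} and by Campana, Guenancia and P\u aun \cite{CGP}. For all angles we know of three approaches. Jeffres, Mazzeo and Rubinstein \cite{JMR} run a continuity method through conical metrics. They need a linear theory for such metrics, and the upper bound of Li and Rubinstein for the bisectional curvature of a conical reference metric. Guenancia and P\u aun \cite{GP} smooth the equation, estimate the unbounded curvature tensor of a smoothed reference metric, and compensate for it with an auxiliary weight. In the positive case they start from the variational solution of Berman \cite{Berman}. Yao \cite{Yao} also smooths the equation. He compares the solution with a local model of slightly smaller angle by Moser iteration, which requires uniform control of distances and Sobolev constants. The short note of Datar and Song \cite{DS} concerns normal crossings and takes the case of a smooth divisor as its input.

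We also use smooth approximations $\omega$, but we estimate a different quantity. Once the \emph{rough bound} $\omega\ge C^{-1}\omega_0$ and the volume form are known, all that is missing is
\[
|dz_1|^2_\omega\le C(|z_1|^2+\epsilon)^{1-\beta}.
\]
The Bochner formula for $\log|dz_1|^2_\omega$ produces the Ricci curvature in the direction normal to the slices $\{z_1=\mathrm{const}\}$. Its singular part cancels exactly the normal part of the Laplacian of the logarithm of the weight. The remaining part of that Laplacian is taken along the slices, where it is bounded. This is Proposition \ref{diffineq}, which to our knowledge is new.

Section 2 constructs the approximations and proves the $C^0$ bound and the rough bound. For $\mu>0$ we use a Ricci iteration in which $\epsilon$ decreases at every step, so there is no openness argument and only one limit to take. Section 3 proves the comparison with the cone. Section 4 passes to the limit, and Section 5 comments on regularity.

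Several ingredients are borrowed. The smoothing and the rough bound are as in \cite{CGP,CDS}. The plan of improving the rough bound locally, and the auxiliary function $(|z_1|^2+\epsilon)^\beta$, are taken from \cite{Yao}; similar functions appear in \cite{GP}. Bounding the metric from below by a lower Ricci bound, and then from above by the volume form, follows \cite{JMR}. The cutoff argument is modelled on the gradient estimate of Cheng and Yau \cite{CY}, and a rough bound is also used to control cutoffs in \cite{GPP}. The Ricci iteration and its monotonicity are due to Rubinstein \cite{Rubinstein} and Keller \cite{Keller}, with singular versions in \cite{JMR,BBEGZ}. Lemma \ref{expint} is known \cite{Berman,BBEGZ,DGL}; we prove it with an auxiliary Monge-Amp\`ere equation, in the manner of \cite{CC,GPT}.

\section{Setting Up}

After rescaling $\omega_0$ and $\mu$ we may assume $\int_X\omega_0^n=1$. Put
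\[
\omega_\phi=\omega_0+\ddb\phi,\qquad \cH=\{\phi\in C^\infty(X):\omega_\phi>0,\ \sup\nolimits_X\phi=0\}.
\]
We write $\Delta_\omega=\tr_\omega\ddb$. For a real form $\theta=\sqrt{-1}\theta_{i\bar j}dz_i\wedge d\bar z_j$ and a $(1,0)$-vector $v$, we write $\theta(v)=\theta_{i\bar j}v^i\overline{v^j}$. Constants $C$ may change from line to line and never depend on the parameters $\epsilon$ and $k$ below.

Besides linear interior elliptic estimates, we quote four standard results. All four concern smooth potentials, and none involves a divisor.
\begin{enumerate}
\item[(A)] (Aubin \cite{Aubin}, Yau \cite{Yau}.) For every smooth positive volume form $\nu$ and every $\lambda\ge0$, there are $\phi\in\cH$ and $c\in\mathbb R$ with $\omega_\phi^n=e^{c+\lambda\phi}\nu$.
\item[(B)] (Ko\l odziej \cite{Kolodziej}.) If $\phi\in\cH$ and $\|\omega_\phi^n/\omega_0^n\|_{L^p(\omega_0^n)}\le A$ with $p>1$, then $\|\phi\|_{C^0}\le C(X,\omega_0,p,A)$.
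\item[(C)] (H\"ormander, Tian \cite{Tian}.) There are $\tau,C>0$ with $\int_Xe^{-\tau\phi}\omega_0^n\le C$ for all $\phi\in\cH$. In particular $\int_X|\phi|\,\omega_0^n$ is bounded on $\cH$.
\item[(D)] (Evans-Krylov estimate, in the form of \cite{Wang}.) Let $v$ be smooth and plurisubharmonic on the unit ball of $\mathbb C^n$, with $\det(v_{i\bar j})=f>0$. If $|v|$, $\sum_j v_{j\bar j}$, $1/f$ and $\|f\|_{C^1}$ are at most $A$, then $\|v\|_{C^{2,\gamma}(B_{1/2})}\le C$, where $\gamma\in(0,1)$ and $C$ depend only on $n$ and $A$.
\end{enumerate}

\subsection{The approximating sequence}

By the cohomological condition and the $\partial\bar\partial$-lemma, $L_D$ has a Hermitian metric $h$ whose curvature form $\alpha_0$ satisfies
\[
\Ric(\omega_0)=\mu\omega_0+(1-\beta)\alpha_0.
\]
Let $S$ be a defining section of $D$, so that $\chi=\alpha_0+\ddb\log|S|_h^2$. For $\epsilon\in[0,1]$ set
\[
\rho_\epsilon=|S|_h^2+\epsilon,\qquad \nu_\epsilon=\rho_\epsilon^{\beta-1}\omega_0^n .
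\]
On $X\setminus D$, with $t=\log|S|_h^2$ and $s=|S|_h^2/\rho_\epsilon\in[0,1]$, the chain rule gives
\begin{equation}\label{hess}
\ddb\log\rho_\epsilon=s(1-s)\sqrt{-1}\,\partial t\wedge\bar\partial t-s\,\alpha_0\ \ge\ -C\omega_0 .
\end{equation}
For $\epsilon>0$ the lower bound holds on $X$ by continuity.

Let $\epsilon_k=2^{-k}$ and $\phi_0=0$, and write $\omega_k=\omega_{\phi_k}$. For $k\ge1$, use (A) to choose $\phi_k\in\cH$ and $c_k\in\mathbb R$ with
\begin{equation}\label{seq}
\omega_k^n=e^{c_k-\mu\psi_k}\nu_{\epsilon_k},\qquad
\psi_k=\begin{cases}\phi_k&\text{if }\mu\le0,\\ \phi_{k-1}&\text{if }\mu>0.\end{cases}
\end{equation}
Then
\begin{equation}\label{ric}
\Ric(\omega_k)=\mu\,\omega_{\psi_k}+(1-\beta)\big(\alpha_0+\ddb\log\rho_{\epsilon_k}\big).
\end{equation}

\subsection{The twisted K-energy}

This subsection is needed only when $\mu>0$. Recall the functionals
\[
\cE(\phi)=\frac1{n+1}\sum_{j=0}^n\int_X\phi\,\omega_\phi^j\wedge\omega_0^{n-j},\qquad
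I(\phi)=\int_X\phi\,(\omega_0^n-\omega_\phi^n),
\]
and $J(\phi)=\int_X\phi\,\omega_0^n-\cE(\phi)$. Integration by parts gives the familiar facts that $0\le I\le(n+1)(I-J)$, that $\cE$ has first variation $\int_X\dot\phi\,\omega_\phi^n$, and that $\cE$ is concave along segments. In particular
\begin{equation}\label{concave}
\cE(\psi)\le\cE(\phi)+\int_X(\psi-\phi)\,\omega_\phi^n .
\end{equation}
The \emph{twisted K-energy} is
\[
E_{(1-\beta)D}(\phi)=-n\int_0^1dt\int_X\dot\varphi_t\,\big(\Ric(\omega_{\varphi_t})-\mu\omega_{\varphi_t}-(1-\beta)\chi\big)\wedge\omega_{\varphi_t}^{n-1},
\]
where $\varphi_t$ is a path of smooth K\"ahler potentials from $0$ to $\phi$. It is \emph{proper} if $E_{(1-\beta)D}\ge C_1(I-J)-C_2$ on $\cH$ for some constants $C_1>0$ and $C_2$. For $\epsilon\in[0,1]$ define
\[
M_\epsilon(\phi)=\int_X\log\frac{\omega_\phi^n}{e^{-\mu\phi}\nu_\epsilon}\;\omega_\phi^n-\mu\,\cE(\phi).
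\]
This is increasing in $\epsilon$. If $L$ denotes the logarithm in the integrand for $\epsilon=0$, then $M_0$ has first variation $n\int_XL\,\ddb\dot\phi\wedge\omega_\phi^{n-1}$, and $\ddb L=-\Ric(\omega_\phi)+\mu\omega_\phi+(1-\beta)\chi$. Hence $M_0$ and $E_{(1-\beta)D}$ differ by a constant.

\begin{lem}\label{monotone}
Suppose that $\mu>0$ and $E_{(1-\beta)D}$ is proper, and let $G_k=\omega_k^n/\omega_{k+1}^n$. Then $I(\phi_k)\le C$, and
\[
H_k:=\int_X(G_k\log G_k-G_k+1)\,\omega_{k+1}^n\longrightarrow0 .
\]
\end{lem}

\begin{proof}
The integrand is nonnegative, and $H_k=\int_X\log G_k\;\omega_k^n$ because both volumes equal $1$. By \eqref{seq} and \eqref{concave},
\begin{align*}
M_{\epsilon_{k+1}}(\phi_k)&=H_k+c_{k+1}-\mu\cE(\phi_k),\\
M_{\epsilon_{k+1}}(\phi_{k+1})&=c_{k+1}+\mu\int_X(\phi_{k+1}-\phi_k)\,\omega_{k+1}^n-\mu\cE(\phi_{k+1})\le c_{k+1}-\mu\cE(\phi_k).
\end{align*}
Since $M_{\epsilon_{k+1}}\le M_{\epsilon_k}$, the numbers $m_k=M_{\epsilon_k}(\phi_k)$ satisfy $m_{k+1}+H_k\le m_k$. Properness gives
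\[
m_0\ge m_k\ge M_0(\phi_k)\ge\frac{C_1}{n+1}I(\phi_k)-C\ge-C .
\]
So $I(\phi_k)$ is bounded and $\sum_kH_k<\infty$.
\end{proof}

\begin{lem}\label{expint}
For all $A,q>0$ there is $C$ such that $\int_Xe^{-q\phi}\omega_0^n\le C$ whenever $\phi\in\cH$ and $I(\phi)\le A$.
\end{lem}

\begin{proof}
By (C), the number $m=\int_X(1-\phi)\,\omega_\phi^n=1+I(\phi)-\int_X\phi\,\omega_0^n$ is bounded. By (A) there is $v\in\cH$ with $\omega_v^n=m^{-1}(1-\phi)\,\omega_\phi^n$. Let $\delta=\min(1,\tau/q)$. At a minimum point $x$ of $\phi-\delta v$ we have $\omega_\phi\ge\delta\omega_v+(1-\delta)\omega_0\ge\delta\omega_v$. Taking determinants gives $1-\phi(x)\le m\delta^{-n}$. Since $v\le0$, it follows that
\[
\phi-\delta v\ge\phi(x)\ge-m\delta^{-n}\quad\text{on }X .
\]
Thus $e^{-q\phi}\le Ce^{-\tau v}$, and (C) applies.
\end{proof}

\subsection{The $C^0$ bound and the rough bound}

\begin{prop}\label{C0}
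In all three cases of Theorem \ref{main}, $\|\phi_k\|_{C^0}+|c_k|\le C$.
\end{prop}

\begin{proof}
The functions $e^{-\mu\psi_k}$ are bounded in $L^q(\omega_0^n)$ for each finite $q$. Indeed they are at most $1$ if $\mu\le0$, and Lemmas \ref{monotone} and \ref{expint} apply if $\mu>0$. Also $\rho_\epsilon^{\beta-1}\le|S|_h^{2\beta-2}\in L^r$ for $1<r<1/(1-\beta)$. By H\"older's inequality, $f_k=e^{-\mu\psi_k}\rho_{\epsilon_k}^{\beta-1}$ is bounded in $L^p$ for some $p>1$. So $e^{-c_k}=\int_Xf_k\,\omega_0^n$ is bounded above. By Jensen's inequality and (C),
\[
e^{-c_k}\ge C^{-1}\exp\Big(-\mu\int_X\psi_k\,\omega_0^n\Big)\ge C^{-1}.
\]
Now apply (B) to $\omega_k^n=e^{c_k}f_k\,\omega_0^n$.
\end{proof}

For either sign of $\mu$ we have $\mu\omega_{\psi_k}\ge-|\mu|\omega_k$. So by \eqref{seq}, \eqref{ric} and Proposition \ref{C0}, there is a constant $A$, independent of $k$, such that $\phi=\phi_k$, $\omega=\omega_\phi$ and $\epsilon=\epsilon_k$ satisfy
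\begin{equation}\label{hyp}
|\phi|\le A,\qquad \omega^n\le A\nu_\epsilon,\qquad \Ric(\omega)\ge(1-\beta)\ddb\log\rho_\epsilon-A(\omega+\omega_0).
\end{equation}
\emph{Until the end of Section 3, $\omega=\omega_\phi$ is any smooth K\"ahler metric satisfying \eqref{hyp} for some $\epsilon\in(0,1]$.} Constants depend only on $A$ and the fixed background data. Both second order estimates come from the following classical inequality, which holds for every K\"ahler metric.

\begin{lem}[Bochner]\label{bochner}
Let $f$ be holomorphic near $x$ with $df(x)\ne0$, and let $e$ be an $\omega$-unit $(1,0)$-vector at $x$ orthogonal to $\ker df$. Then $\Delta_\omega\log|df|_\omega^2\ge\Ric(\omega)(e)$ at $x$.
\end{lem}

\begin{proof}
Take normal coordinates $w$ for $\omega$ at $x$ with $e=\partial/\partial w_1$, and scale $f$ so that $df=dw_1$ at $x$. At this point $Q=g^{i\bar j}f_i\overline{f_j}$ satisfies $Q=1$, $Q_l=f_{1l}$ and $\Delta_\omega Q=R_{1\bar1}+\sum_{i,l}|f_{il}|^2$. Hence $\Delta_\omega\log Q=\Delta_\omega Q-\sum_l|f_{1l}|^2\ge R_{1\bar1}$.
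\end{proof}

The next proposition is the usual Chern-Lu estimate, as in \cite{CDS}.

\begin{prop}\label{rough}
$C^{-1}\omega_0\le\omega\le C\rho_\epsilon^{\beta-1}\omega_0$ on $X$.
\end{prop}

\begin{proof}
Cover $X$ by finitely many balls, each relatively compact in a coordinate chart. By compactness of the unit sphere of linear functions, $\ddb\log|df|^2_{\omega_0}\le C\omega_0$ on each ball, for all nonzero linear functions $f$ of its coordinates. By \eqref{hess} and \eqref{hyp}, $\Ric(\omega)\ge-A\omega-C\omega_0$. So Lemma \ref{bochner} gives a uniform constant $C_0$ with
\[
\Delta_\omega\log\frac{|df|_\omega^2}{|df|_{\omega_0}^2}\ge-A-C_0\tr_\omega\omega_0
\]
for all such $f$. Let $B=C_0+1$, and maximize $e^{-B\phi(x)}|\xi|^2_\omega/|\xi|^2_{\omega_0}$ over all $x\in X$ and all nonzero $(1,0)$-covectors $\xi$ at $x$. A maximizing covector is $df(x)$ for some $f$ as above. Since $\Delta_\omega\phi=n-\tr_\omega\omega_0$, at that point
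\[
0\ge\Delta_\omega\Big(\log\frac{|df|_\omega^2}{|df|_{\omega_0}^2}-B\phi\Big)\ge\tr_\omega\omega_0-A-nB .
\]
As $|\xi|_\omega^2/|\xi|_{\omega_0}^2\le\tr_\omega\omega_0$ and $|\phi|\le A$, the maximum is at most $C$. This proves $\omega_0\le C\omega$. The upper bound follows from this and $\omega^n\le A\rho_\epsilon^{\beta-1}\omega_0^n$.
\end{proof}

\section{Uniform Laplacian Estimate}

\subsection{The local model}

Fix a point of $D$ and coordinates $z=(z_1,\dots,z_n)$ centered there, defined on a neighborhood of the closed ball $U=\{|z|\le1\}$, with $D=\{z_1=0\}$. Then $|S|_h^2=|z_1|^2e^{-a}$ for a smooth function $a$, so $\rho_\epsilon$ and $|z_1|^2+\epsilon$ are uniformly comparable on $U$. We will compare $\omega$ with
\[
\omega_{\beta,\epsilon}=\sqrt{-1}\Big\{(|z_1|^2+\epsilon)^{\beta-1}dz_1\wedge d\bar z_1+\sum_{j=2}^ndz_j\wedge d\bar z_j\Big\}.
\]
In \eqref{hess} we have $\partial t=dz_1/z_1-\partial a$, and the pole disappears on vectors tangent to the slices $\{z_1=\mathrm{const}\}$. Therefore
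\begin{equation}\label{slice}
(\ddb\log\rho_\epsilon)(v)\le|\partial a(v)|^2+|\alpha_0(v)|\le C\omega_0(v)\qquad\text{for }v\in\ker dz_1 .
\end{equation}
This holds on $U\setminus D$, and so on $U$ by continuity.

\subsection{Differential inequality}

Consider the smooth positive function
\[
u=\rho_\epsilon^{\beta-1}\,|dz_1|_\omega^2\quad\text{on }U .
\]

\begin{prop}\label{diffineq}
$\Delta_\omega\log u\ge-C$ on $U$.
\end{prop}

\begin{proof}
Put $\theta=(1-\beta)\ddb\log\rho_\epsilon$. At a given point choose an $\omega$-unitary frame $e_1,\dots,e_n$ with $e_2,\dots,e_n\in\ker dz_1$. Lemma \ref{bochner} gives
\[
\Delta_\omega\log u\ \ge\ \Ric(\omega)(e_1)-\sum_{j=1}^n\theta(e_j)\ =\ \big(\Ric(\omega)-\theta\big)(e_1)-\sum_{j=2}^n\theta(e_j).
\]
By \eqref{hyp} the first term on the right is at least $-A-A\omega_0(e_1)$. By \eqref{slice}, $\theta(e_j)\le C\omega_0(e_j)$ for $j\ge2$. Finally, $\omega_0(e_j)\le C$ for all $j$ by Proposition \ref{rough}.
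\end{proof}

\subsection{Maximum principle}

\begin{thm}\label{C2}
$C^{-1}\omega_{\beta,\epsilon}\le\omega\le C\omega_{\beta,\epsilon}$ on $\{|z|\le1/2\}$.
\end{thm}

\begin{proof}
Let $b=(|z_1|^2+\epsilon)^\beta$ and $\eta=1-|z|^2$. Then $0\le b\le2$ on $U$, and
\[
\Delta_\omega b=\beta(|z_1|^2+\epsilon)^{\beta-2}(\beta|z_1|^2+\epsilon)\,|dz_1|_\omega^2\ge\beta^2(|z_1|^2+\epsilon)^{\beta-1}|dz_1|_\omega^2\ge C^{-1}u .
\]
Since $\omega\ge C^{-1}\omega_0$, in the interior of $U$ we also have
\[
\Delta_\omega\log\eta=\frac{\Delta_\omega\eta}{\eta}-\frac{|\partial\eta|_\omega^2}{\eta^2}\ge-\frac C{\eta^2}.
\]
The function $\eta^2e^bu$ vanishes on $\partial U$, so it attains its maximum at an interior point. There, by Proposition \ref{diffineq},
\[
0\ge\Delta_\omega\log(\eta^2e^bu)\ge C^{-1}u-C\eta^{-2}.
\]
Thus $\eta^2e^bu\le C$ at that point, and hence on $U$. So $u\le C$ on $\{|z|\le1/2\}$, and on this set
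\[
\tr_\omega\omega_{\beta,\epsilon}=(|z_1|^2+\epsilon)^{\beta-1}|dz_1|_\omega^2+\sum_{j=2}^n|dz_j|_\omega^2\le C,
\]
where the sum is bounded by Proposition \ref{rough}. Every eigenvalue of $\omega$ with respect to $\omega_{\beta,\epsilon}$ is therefore at least $C^{-1}$. Their product is at most $C$, because $\omega^n\le A\nu_\epsilon\le C\omega_{\beta,\epsilon}^n$. So each of them is also bounded above.
\end{proof}

\section{The Current Equation}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{C0} and \ref{rough}, $\phi_k$ and $\ddb\phi_k$ are uniformly bounded on compact subsets of $X\setminus D$. By the interior gradient estimate for the Poisson equation, $\phi_k$, and hence $\psi_k$, is bounded in $C^1_{\rm loc}(X\setminus D)$. So (D) applies to local potentials of $\omega_k$ in \eqref{seq}, and gives uniform local $C^{2,\gamma}$ bounds on $X\setminus D$.

Choose a subsequence of indices $k$ along which $c_k$ and $c_{k+1}$ converge and $\phi_k\to\phi$ in $C^2_{\rm loc}(X\setminus D)$. Then $\phi$ is bounded and locally $C^{2,\gamma}$, and $\omega:=\omega_\phi\ge C^{-1}\omega_0$ on $X\setminus D$. We claim that, for a constant $c$,
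\begin{equation}\label{limit}
\omega^n=e^{c-\mu\phi}\nu_0\quad\text{on }X\setminus D .
\end{equation}

\emph{Cases 1 and 2: $\mu\le0$.} This is the limit of \eqref{seq}, with $c=\lim c_k$.

\emph{Case 3: $\mu>0$.} Let $c=\lim c_{k+1}$. Along the subsequence, pointwise on $X\setminus D$,
\[
\omega_{k+1}^n=e^{c_{k+1}-\mu\phi_k}\nu_{\epsilon_{k+1}}\to e^{c-\mu\phi}\nu_0,\qquad G_k\to G:=\frac{\omega^n}{e^{c-\mu\phi}\nu_0}.
\]
Fatou's lemma and Lemma \ref{monotone} give $\int_{X\setminus D}(G\log G-G+1)\,e^{c-\mu\phi}\nu_0=0$. The function $G$ is continuous and positive, and $x\log x-x+1>0$ for positive $x\ne1$. So $G\equiv1$, which is \eqref{limit}.

In all cases, Schauder estimates applied to \eqref{limit} show that $\phi$ is smooth on $X\setminus D$, and there $\Ric(\omega)=\mu\omega$. Applying Theorem \ref{C2} to $\omega_k$ and passing to the limit, we obtain $C^{-1}\omega_\beta\le\omega\le C\omega_\beta$ near each point of $D$. Thus $\omega$ is a weak conical K\"ahler-Einstein metric.

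Finally, $|\phi_k|\le C$ and $0<\omega_k\le C|S|_h^{2\beta-2}\omega_0$, and the latter bound is integrable. By dominated convergence, $\omega=\omega_0+\ddb\phi$ as currents on $X$, so $\omega\in[\omega_0]$. Applying $-\ddb\log$ to \eqref{limit} on $X$ gives
\[
\Ric(\omega)=\Ric(\omega_0)+\mu\ddb\phi+(1-\beta)\ddb\log|S|_h^2=\mu\omega+(1-\beta)\chi .\qedhere
\]
\end{proof}

\begin{rmk}
Theorem \ref{C2} extends to a simple normal crossing divisor $\sum D_j$ with angles $2\pi\beta_j\in(0,2\pi)$. In \eqref{hyp}, replace $\rho_\epsilon^{1-\beta}$ by $\prod_j(|S_j|^2+\epsilon)^{1-\beta_j}$. By \eqref{hess}, the Ricci inequality then holds for each component separately. Our argument bounds each $(|z_j|^2+\epsilon)^{\beta_j-1}|dz_j|_\omega^2$, where $D_j=\{z_j=0\}$ locally. Adding these bounds and using the volume form gives the two-sided estimate, which is due to Guenancia and P\u aun \cite{GP}. Treating one component at a time is the idea of Datar and Song \cite{DS}.
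\end{rmk}

\section{Regularity}

Like the theorem of \cite{Yao}, Theorem \ref{main} describes the metric along $D$ up to quasi-isometry. More is known. The potential belongs to a conical H\"older space $C^{2,\alpha,\beta}$ (see \cite[Theorem B]{GP} and \cite{CW}), and it has a complete asymptotic expansion \cite{JMR}. We have not used these finer results, and our argument does not reprove them.

\end{document}
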